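\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nt}{n_{\rm tot}}
\begin{document}

\title{Large amplitude spin waves in a trapped Bose gas:\\ derivation of the kinetic equation from the many-body dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spin waves in non-condensed gases are described by a kinetic equation containing an exchange mean field. The usual derivations assume that the atoms remain uncorrelated. We prove the collisionless equation for a trapped Bose gas, making no such assumption after the initial time.

In the first part of the article, we state the result. The atoms have two internal states and spin-dependent contact interactions of strength $\eps$, regularized on a lattice; the phase-space density is fixed. The initial state is Gaussian, with mode occupations bounded above and below, and may be far from equilibrium. For every $T_*$ and all times $t\le T_*/\eps$, each equal-time correlation function is given by Wick's theorem and the Hartree-Fock equation, with an error $O(\eps^{1/14})$. For slowly varying initial data, the one-particle density operator follows the nonlinear spin-wave equation, in operator norm and with the same accuracy.

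In the second part, we give the proof. The Heisenberg field is expanded in Wick polynomials to arbitrary order, and the expansion is shown to be stable although the field is unbounded. Two appendices contain the estimates on the single-particle motion and on the kernels of the expansion.
\end{abstract}

\section{Introduction}

A thermal cloud of two-level atoms can develop spin waves strong enough to separate its two internal states in space. This was observed with $^{87}$Rb \cite{JILA} and later with $^{6}$Li \cite{Du}. The same exchange mechanism rephases the spins in a trapped atomic clock \cite{Deutsch}. In the later experiments, lateral collisions are slow compared with the spin motion, and the exchange mean field controls the dynamics \cite{PFL}.

The theory goes back to Silin \cite{Silin} for Fermi liquids, and to Bashkin \cite{Bashkin} and Lhuillier and Lalo\"e \cite{LL} for gases. Fuchs, Gangardt and Lalo\"e \cite{FGL} compared three derivations of the kinetic equation: the Yvon-Snider method, the $S$ matrix method and the mean field approximation. They found the same drift terms in all three, and showed that waves of large amplitude require the full momentum dependence of the distribution. Each method closes the hierarchy of equations of motion by a factorization hypothesis. Their agreement therefore leaves open whether the exact dynamics obeys the resulting equation.

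The rigorous results known to us concern other situations. In the semiclassical mean field limit of fermions \cite{BJPSS,BPSS}, exchange disappears from the limiting equation. For bosons at positive temperature, Caporaletti, Deuchert and Schlein \cite{CDS} treat a scaling in which the thermal cloud moves freely to leading order, and Chen and Hott \cite{CH} study fluctuations around a dense condensate. At weak coupling, equilibrium time correlations have been obtained on the longer collisional time scale for classical waves \cite{LS} and spinless lattice fermions \cite{MNST}. Out of equilibrium, the closest results are for classical random waves: the wave kinetic equation \cite{DH}, and the effective dynamics produced by trivial resonances in a Klein-Gordon system \cite{SST}.

For a quantum Bose gas, a specific obstacle is that many atoms may gather at one point. Neither energy nor entropy conservation prevents this, and the general bounds on local occupation numbers grow as powers of the time \cite{KVS,KLR}. They are too weak here, since the time needed for a spin to rotate diverges as the coupling goes to zero.

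This article has two aims. The first is to prove that a trapped, non-condensed Bose gas obeys the collisionless equation of Ref.~\cite{FGL}, for arbitrary amplitudes and any fixed number of oscillation periods. The second is to prove the factorization hypothesis itself, for correlation functions of every order. We know of no earlier proof of either statement.

Several tools are borrowed. Combining a high order approximate solution with a stability estimate is familiar for random waves \cite{CG}. Our kernel norm is a variant of the tensor norms of Ref.~\cite{DNY}. Occupation cutoffs and norms weighted by a Gaussian state are used in bosonic propagation bounds \cite{KVS,YL}, and our use of a varying cutoff is inspired by Yudovich's uniqueness argument \cite{Yud}. The new steps are Lemma 1, in which only odd partitions of the kernels are needed, and the operator stability estimate of \S\,\ref{stab}.

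\section{Kinetic equation}

\subsection{Hamiltonian and initial state}

A contact interaction needs a short distance cutoff, for which we use a lattice, as in Ref.~\cite{MC}. We set $\hbar$ and the lattice spacing equal to $1$. The sites are $x\in(\mathbb Z/L\mathbb Z)^d$, with any $d\ge1$, and we put $\eps=1/L$. The internal states are $\alpha=1,2$, and $z$ stands for $(x,\alpha)$. The Hamiltonian is:
\begin{gather}
H=\sum_{z,z'}h_0(z,z')\,a_z^\dagger a_{z'}+\eps\sum_xW_x,\qquad
W_x=\frac12\sum_{\alpha,\beta}g_{\alpha\beta}\,a^\dagger_{x\alpha}a^\dagger_{x\beta}a_{x\beta}a_{x\alpha},\label{H}\\
h_0=\omega(-i\nabla)+V(\eps x)+\eps B(\eps x).\nonumber
\end{gather}
The constants $g_{\alpha\beta}=g_{\beta\alpha}$ are real, of either sign. The trap $V(X)$ is real and the differential potential $B(X)$ is a Hermitian $2\times2$ matrix; both are smooth on $\mathbb R^d/\mathbb Z^d$. The kinetic energy is $\omega(k)=\sum_i\omega_0(k_i)$, where $\omega_0$ is real, smooth and $2\pi$-periodic, with:
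\begin{equation}
|\omega_0''|+|\omega_0'''|>0\quad\text{everywhere}.\label{nondeg}
\end{equation}
The choice $\omega_0=1-\cos k$ gives the Bose-Hubbard model. One may also take $\omega_0=k^2/2$ outside an arbitrarily small neighborhood of the zone edge, and a trap which is harmonic in a central region.

The initial density operator $D$ is Gaussian:
\begin{equation}
D\propto\exp\sum_{z,z'}(\ln\kappa)(z,z')\,a_z^\dagger a_{z'},\qquad\kappa=\frac{\gamma_0}{1+\gamma_0},\qquad\eta\le\gamma_0\le\eta^{-1},\label{D}
\end{equation}
where $\eta>0$ is independent of $L$. We write $\langle Y\rangle=\Tr(DY)$, so that $\langle a^\dagger_{z'}a_z\rangle=\gamma_0(z,z')$, and $\langle Y\rangle_t=\langle e^{itH}Ye^{-itH}\rangle$. The exact one-particle density operator is $\gamma_{\rm ex}(t;z,z')=\langle a^\dagger_{z'}a_z\rangle_t$.

\subsection{Mean field}

A local $2\times2$ density matrix $\hat n$ produces the mean field of Ref.~\cite{FGL}:
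\begin{equation}
U[\hat n]_{\alpha\beta}=\delta_{\alpha\beta}\sum_\mu g_{\alpha\mu}n_{\mu\mu}+g_{\alpha\beta}n_{\alpha\beta}.
\end{equation}
The second term is the exchange field. The Hartree-Fock equation is:
\begin{equation}
i\partial_t\gamma=[h(t),\gamma],\qquad h(t)=h_0+\eps U(t),\qquad U(t,x)=U[\gamma(t;x,x)],\label{HF}
\end{equation}
with $\gamma(0)=\gamma_0$. Let $u(t,s)$ be the unitary propagator of $h(t)$. Since $\gamma(t)$ is unitarily equivalent to $\gamma_0$, the solution is global and $U(t)$ is uniformly bounded. We denote by $\langle\cdots\rangle^{\rm mf}_t$ the average in the Gaussian state with one-particle density operator $\gamma(t)$.

In the variables $X=\eps x$ and $T=\eps t$, the kinetic equation for the $2\times2$ distribution $\hat\rho(T,X,k)$ is:
\begin{equation}
\partial_T\hat\rho+\nabla\omega\cdot\nabla_X\hat\rho-\nabla V\cdot\nabla_k\hat\rho+i\big[B+U[\hat n],\hat\rho\big]=0,\qquad
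\hat n=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\hat\rho.\label{kin}
\end{equation}
A function $\sigma(X,k)$ defines a one-particle operator by:
\[
\Op(\sigma)(x,y)=L^{-d}\sum_ke^{ik\cdot(x-y)}\sigma(\eps x,k),
\]
where $k$ runs over the $L^d$ allowed momenta. Finally, $a(f)=\sum_z\bar f_za_z$, and $a^\#$ means either $a$ or $a^\dagger$.

\medskip\noindent\textbf{Theorem.} \emph{Fix $T_*>0$ and an integer $p\geq1$. There is a constant $C$, independent of $L$, such that the following holds for $0\le t\le T_*/\eps$.}

\emph{(i) For all normalized one-particle vectors $f_1,\dots,f_p$:}
\begin{equation}
\Big|\langle a^\#(f_1)\cdots a^\#(f_p)\rangle_t-\langle a^\#(f_1)\cdots a^\#(f_p)\rangle^{\rm mf}_t\Big|\le C\eps^{1/14}.\label{thm1}
\end{equation}

\emph{(ii) Suppose also that $\|\gamma_0-\Op(\hat\rho_0)\|=O(\eps)$, with $\hat\rho_0$ smooth, periodic and Hermitian. Then (\ref{kin}) has a unique global smooth solution starting from $\hat\rho_0$, and in operator norm:}
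\begin{equation}
\|\gamma_{\rm ex}(t)-\Op(\hat\rho(\eps t))\|\le C\eps^{1/14}.\label{thm2}
\end{equation}

\subsection{Discussion}

The coupling $\eps g_{\alpha\beta}$ plays the role of $4\pi\hbar^2a_{\alpha\beta}/m$. The limit is therefore that of scattering lengths much smaller than the thermal wavelength, at fixed degeneracy. The trap frequency, the inhomogeneity of the Larmor frequency and the exchange frequency are all of order $\eps$, while the expected collision rate is of order $\eps^2$.

For instance, take $g_{\alpha\beta}=g$ and $B=\boldsymbol\Omega\cdot\boldsymbol\sigma/2$. The spin distribution $\mathbf M=\Tr(\boldsymbol\sigma\hat\rho)$ and the spin density $\mathbf m=\Tr(\boldsymbol\sigma\hat n)$ then obey:
\begin{equation}
\partial_T\mathbf M+\nabla\omega\cdot\nabla_X\mathbf M-\nabla V\cdot\nabla_k\mathbf M=(\boldsymbol\Omega+g\,\mathbf m)\times\mathbf M.
\end{equation}
This is the equation used in Ref.~\cite{FGL} for internal conversion, before radial averaging and without the relaxation term. By (\ref{thm2}), it gives the exact spin density at every site, up to $O(\eps^{1/14})$. Part (i) requires no smoothness of the initial state. It implies in particular that all moments of the site occupations stay bounded uniformly in $L$.

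Any smooth $\hat\rho_0$ with $2\eta\le\hat\rho_0\le1/(2\eta)$ is allowed (see \S\,\ref{wigner}). An example is a trapped Bose distribution, polarized in the transverse plane, with different chemical potentials for the two spin orientations. The polarization can be as close to $1$ as desired. Complete polarization is reached only by letting $\eta\to0$ after $L\to\infty$.

The collision integral and the force exerted by the gradient of $B+U$, both kept in Ref.~\cite{FGL}, are formally $O(\eps)$ corrections to (\ref{kin}). The theorem does not resolve them.

\section{Derivation from the many-body dynamics}

Throughout, $0\le t\le T_*/\eps$ and $L$ is large; for bounded $L$ the estimates follow from number conservation. Constants $C$ may depend on every parameter except $L$, $t$, the vectors $f_i$ and the cutoff $\ell$ introduced below. Constants $K$, $K_p$ depend only on $\eta$, $g_{\alpha\beta}$ and $p$.

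All many-body operators that we estimate change the total number $\nt$ by a fixed amount and are bounded by a power of $\nt+1$. Each sector of given $\nt$ has finite dimension, and $D$ decays exponentially in $\nt$, so no domain question arises. Wick's theorem gives $\langle\nt^q\rangle\le CL^{dq}$.

\subsection{Wick polynomials}

The Heisenberg equation is $i\partial_ta=h_0a+\eps N(a,a,a)$, where:
\begin{equation}
N(F,F',F'')_{x\alpha}=\sum_\beta g_{\alpha\beta}\,F^\dagger_{x\beta}F'_{x\beta}F''_{x\alpha}.
\end{equation}
We abbreviate $N(F)=N(F,F,F)$, and look for an approximate solution which is a polynomial in the fields at time zero.

Let $y$ label the operators $\phi_y$, which run over all $a_z$ and $a_z^\dagger$. Every polynomial has a unique expansion:
\[
P=\sum_j\sum_{y_1,\dots,y_j}P_j(y_1,\dots,y_j):\!\phi_{y_1}\cdots\phi_{y_j}\!:
\]
with symmetric kernels, where the colons denote Wick ordering relative to $D$. We put $|P|=\sum_j\|P_j\|_{\ell^2}$. A product of Wick polynomials is the sum over all sets of contractions between different factors. The contraction matrix $\langle\phi_y\phi_{y'}\rangle$ has norm at most $1+\eta^{-1}$. For bounded degrees, the Cauchy-Schwarz inequality therefore gives:
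\begin{equation}
|PP'|\le C|P|\,|P'|,\qquad|P^\dagger|=|P|,\qquad|\langle P\rangle|\le|P|.\label{alg}
\end{equation}

A \emph{field} is a family $F=(F_z)$ of polynomials whose monomials contain one more $a$ than $a^\dagger$. Its kernels $F_j(z;y_1,\dots,y_j)$ have odd degree $j$. Such a kernel becomes a matrix if we take an \emph{odd} number of the $y$'s as column index, and all the other variables, including $z$, as row index. Let $\|F_j\|_*$ be the largest operator norm of these matrices, and $\|F\|_*=\sum_j\|F_j\|_*$. This norm is invariant under unitary operators acting on $z$. Taking all the $y$'s as column index shows that:
\begin{equation}
|F(f)|\le\|f\|\,\|F\|_*,\qquad F(f)=\sum_z\bar f_zF_z.\label{test}
\end{equation}

The Gaussian field $G(t)=u(t,0)a$ has $\|G\|_*=1$, and its averages are those denoted by $\langle\cdots\rangle_t^{\rm mf}$. If $N_0$ is the part of $N$ with no contraction between the three factors, then:
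\begin{equation}
N(G)=N_0(G,G,G)+U(t)G.\label{wick}
\end{equation}
The following estimates are proved in Appendix II.

\medskip\noindent\textbf{Lemma 1.} \emph{For fields of bounded degree:}

\emph{(a) each term in the Wick expansion of $N(F,F',F'')$ has norm at most $C\|F\|_*\|F'\|_*\|F''\|_*$;}

\emph{(b) for any continuous family $F(s)$, placed in any of the three arguments,}
\begin{equation}
\Big\|\eps\int_0^tds\,u(t,s)\,N_0\big(G(s),G(s),F(s)\big)\Big\|_*\le C\eps^{1/14}\sup_{s\le t}\|F(s)\|_*.\label{gain}
\end{equation}

\subsection{Expansion to arbitrary order}

Fix an odd integer $J\ge3$, and let $[\,\cdot\,]_{\le J}$ remove the Wick degrees above $J$. We define $A(t)$ by the finite system of differential equations:
\begin{equation}
i\partial_tA=h_0A+\eps[N(A)]_{\le J},\qquad A(0)=a.\label{A}
\end{equation}
The omitted term is $S=N(A)-[N(A)]_{\le J}$.

\medskip\noindent\textbf{Lemma 2.} \emph{For large $L$, the solution exists up to $T_*/\eps$, and:}
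\begin{equation}
\|A-G\|_*\le C\eps^{1/14},\qquad\|S\|_*\le C\eps^{(J-1)/70}.\label{approx}
\end{equation}

\noindent\emph{Proof.} Put $R=A-G$ and $\nu=\eps^{1/70}$, so that the small factor in (\ref{gain}) is $\nu^5$. We use the weighted norm $\|F\|_\nu=\sum_j\nu^{-j}\|F_j\|_*$, for which $\|G\|_\nu=\nu^{-1}$. Each contraction lowers the degree by two. By Lemma 1(a), a term of $N(F,F',F'')$ with $r$ contractions thus has weighted norm at most $C\nu^{2r}\|F\|_\nu\|F'\|_\nu\|F''\|_\nu$.

From (\ref{wick}) and (\ref{A}):
\begin{equation}
R(t)=-i\eps\int_0^tds\,u(t,s)\,[\Phi_0+\Phi_1]_{\le J},\label{R}
\end{equation}
where:
\[
\Phi_0=N_0(G,G,G)+N_0(R,G,G)+N_0(G,R,G)+N_0(G,G,R).
\]
The remainder $\Phi_1$ consists of $-UR$, the terms linear in $R$ with at least one contraction, and the terms quadratic or cubic in $R$.

As long as $\|R\|_\nu\le\nu$, we have:
\[
\|\Phi_1\|_\nu\le C\big(\|R\|_\nu+\nu^{-1}\|R\|_\nu^2+\|R\|_\nu^3\big)\le C\|R\|_\nu.
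\]
Applying Lemma 1(b) to each degree of $\Phi_0$ gives:
\[
\|R(t)\|_\nu\le C\nu^5(\nu^{-3}+\nu^{-1})+C\eps\int_0^tds\,\|R(s)\|_\nu.
\]
Gronwall's inequality yields $\|R\|_\nu\le C\nu^2$, which is less than $\nu$ for large $L$. By continuity, the solution and this bound extend to the whole interval.

It follows that $\|R_j\|_*\le C\nu^5$ for $j\ge3$. Since $\Phi_0$ has no component of degree one, (\ref{R}) also gives $\|R_1(t)\|_*\le C\eps\int_0^tds\,(\|R_1\|_*+\nu^5)$, hence $\|R_1\|_*\le C\nu^5$. Finally, $S$ contains only degrees at least $J+2$, so $\|S\|_*\le\nu^{J+2}\|N(A)\|_\nu\le C\nu^{J-1}$. \hfill$\square$

\subsection{Comparison with the exact dynamics}\label{stab}

We now show that the expansion describes the true dynamics to any power of $\eps$.

\medskip\noindent\textbf{Proposition.} \emph{For all $T_*$, $p$ and $r>0$, there is a $J$ such that, for normalized $f_i$:}
\begin{equation}
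\Big|\langle a^\#(f_1)\cdots a^\#(f_p)\rangle_t-\langle A^\#(t;f_1)\cdots A^\#(t;f_p)\rangle\Big|\le C\eps^r.\label{prop}
\end{equation}

Part (i) of the theorem follows, since by (\ref{alg}), (\ref{test}) and (\ref{approx}), replacing $A$ by $G$ costs $O(\eps^{1/14})$.

The proof occupies the rest of this subsection. Let $b>0$ be a number to be chosen later, and take $J\ge70b+1$, so that $\|S\|_*\le C\eps^b$. We denote by $\|Y\|_2$ the Hilbert-Schmidt norm of $YD^{1/2}$, and by $\|Y\|_4$ the Schatten $4$-norm of $YD^{1/4}$. For Hermitian $Z$, the Cauchy-Schwarz inequality gives:
\begin{equation}
\Tr(D^{1/2}ZD^{1/2}Z)\le\langle Z^2\rangle,\label{CS}
\end{equation}
so that $\|Y\|_4^4\le\langle(Y^\dagger Y)^2\rangle$.

\subsubsection{Multiplication from the right}

A factor on the left of $Y$ is controlled by its operator norm. For a factor on the right, we use the form of $D$.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $P$ be a product of $p$ factors $A^\#(f_i)$, with $f_i$ normalized. For every integer $\ell\ge2$:}
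\begin{equation}
\|YP\|_2\le(K_p\ell)^{p/2}\big(\|Y\|_2+C\zeta\|Y\|_4\big),\qquad\zeta=e^{-\ell}+\eps^b.\label{right}
\end{equation}

\noindent\emph{Proof.} For any polynomial, $PD^{1/2}=D^{1/2}\tilde P$, where $\tilde P$ is obtained by the substitutions:
\[
a(f)\to a(\kappa^{1/2}f),\qquad a^\dagger(f)\to a^\dagger(\kappa^{-1/2}f).
\]
This is the usual modular transformation. It preserves averages, hence Wick ordering. By (\ref{D}) it is bounded on each argument of a kernel, so $|\tilde P|\le C|P|$.

Let $\Pi$ be the spectral projector of $\tilde P\tilde P^\dagger$ on $[0,\lambda^2]$. Then $\|\Pi\tilde P\|\le\lambda$. We write:
\[
YPD^{1/2}=YD^{1/2}\,\Pi\tilde P+YD^{1/4}\,D^{1/4}(1-\Pi)\tilde P,
\]
and apply H\"older's inequality to the last term. Using (\ref{CS}) with $Z=(1-\Pi)\tilde P\tilde P^\dagger$, we obtain, for any integer $q\ge2$:
\begin{equation}
\|YP\|_2\le\lambda\|Y\|_2+\lambda^{1-q/2}\big\langle(\tilde P\tilde P^\dagger)^q\big\rangle^{1/4}\|Y\|_4.\label{tail}
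\end{equation}

We apply this separately to $P_G$, the product with every $A$ replaced by $G$, and to $P-P_G$. For $P_G$, counting Wick pairings bounds the average in (\ref{tail}) by $(Kq)^{pq}$. The choice $q=\ell$, $\lambda^2=(e^4K\ell)^p$ makes the coefficient of $\|Y\|_4$ at most $\lambda e^{-\ell}$. For the difference, $|P-P_G|\le C\eps^{1/14}$. We take $\lambda=1$ and a fixed $q\ge28b$; by (\ref{alg}), the coefficient is at most $C\eps^b$. Adding the two bounds proves (\ref{right}), with an integer $K_p$ independent of $J$. \hfill$\square$

\subsubsection{Cutoff on the occupation numbers}

Let $n_x=\sum_\alpha a^\dagger_{x\alpha}a_{x\alpha}$ and $\ell'=8K_1\ell$, with $2\le\ell\le C\ln L$. We temporarily replace $W_x$ by $W_x^\ell=\chi(n_x/\ell')W_x$, where $\chi$ equals $1$ on $[0,2]$, vanishes beyond $3$, and is linear in between. The integer $\ell$ will be a piecewise constant function of time.

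Let $\mathcal V(t)$ be the modified many-body propagator. Until the cutoff is removed, $a$ and $n_x$ denote Heisenberg operators for $\mathcal V$. They obey:
\[
i\partial_ta=h_0a+\eps N^\ell,\qquad N^\ell_{x\alpha}=[a_{x\alpha},W^\ell_x].
\]
The operator $N^\ell_{x\alpha}$ is a finite difference of $W_x^\ell$ multiplied by $a_{x\alpha}$. That difference is at most $K\ell$ and vanishes for $n_x\ge3\ell'$, so $\|N^\ell_{x\alpha}\|\le K\ell^{3/2}$.

We measure the error $w=a-A$ by:
\[
\delta_x^2=\sum_\alpha\big(\|w_{x\alpha}\|_2^2+\|w^\dagger_{x\alpha}\|_2^2\big),\qquad\Delta^2=\sum_x\delta_x^2.
\]
For normalized $f$, we have $\|w^\#(f)\|_2\le\Delta$. The bound $a^\#(f)^\dagger a^\#(f)\le\nt+1$ and (\ref{alg}) also give $\|w^\#(f)\|_4\le CL^{d/2}$.

Let $E_x$ be the projector on $n_x<\ell'$, and $Q_x$ that on $n_x\ge\ell'-1$; note that $1-E_x\le Q_x$. The commutation relations give:
\[
\sum_\alpha a_{x\alpha}(1-E_x)a^\dagger_{x\alpha}=(n_x+2)Q_x\ge\ell'Q_x.
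\]
We take the average, insert $a^\dagger=w^\dagger+A^\dagger$, and use (\ref{right}) with $Y=1-E_x$:
\[
\sqrt{\ell'}\,\|Q_x\|_2\le\delta_x+\sqrt{2K_1\ell}\,\big(\|Q_x\|_2+C\zeta\big).
\]
Since $\sqrt{2K_1\ell}=\sqrt{\ell'}/2$, large occupations are controlled by the error itself:
\begin{equation}
\|Q_x\|_2\le2\delta_x/\sqrt{\ell'}+C\zeta.\label{Q}
\end{equation}

\subsubsection{Growth of the error}

We next estimate $N^\ell-N(A)$ and its adjoint at a given site, whose index we omit. Multiplication from the left by $E$ makes the cutoff inactive. Therefore:
\begin{equation}
\big(N^\ell-N(A)\big)^\#=E\big(N(a)-N(A)\big)^\#+(1-E)(N^\ell)^\#Q-(1-E)N(A)^\#.\label{split}
\end{equation}
The factor $Q$ could be inserted because $(N^\ell)^\#$ changes the occupation by one unit.

In the first term, each difference of cubic monomials is ordered so that the exact fields stand on the left:
\[
a_1a_2a_3-A_1A_2A_3=a_1a_2w_3+a_1w_2A_3+w_1A_2A_3,
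\]
where the subscripts include a possible dagger. We have $\|Ea_1\|\le K\ell^{1/2}$ and $\|Ea_1a_2\|\le K\ell$, while the factors $A$ are controlled by (\ref{right}). The first term of (\ref{split}) thus has $2$-norm at most $K\ell(\delta_x+CL^{d/2}\zeta)$.

The other two terms have $2$-norm at most $K\ell^{3/2}(\|Q\|_2+C\zeta)$, by the bound on $N^\ell$ and by (\ref{right}) respectively. Using (\ref{Q}) and $\ell\le C\ln L$, we conclude that:
\begin{equation}
\big\|\big(N^\ell-N(A)\big)^\#_{x\alpha}\big\|_2\le K\ell\,\delta_x+CL^d\zeta.\label{lip}
\end{equation}

Now $w(0)=0$ and $i\partial_tw=h_0w+\eps\big(N^\ell-N(A)+S\big)$. The term $h_0w$ generates a unitary transformation of the index $z$, which leaves $\Delta$ unchanged. Summing (\ref{lip}) in squares over the sites gives, in the integrated sense:
\begin{equation}
\frac{d\Delta}{dt}\le\eps\big(K\ell\,\Delta+CL^{2d}\zeta\big).\label{gron}
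\end{equation}
It is essential that $K$ depends on neither $J$ nor $b$.

With a constant cutoff, the growth $e^{K\ell\eps t}$ would eventually overcome the factor $e^{-\ell}$. We therefore lower the cutoff in time. Cover $[0,T_*/\eps]$ by $I=\lceil2KT_*\rceil$ intervals of length $1/(2K\eps)$, numbered from $0$. Given $c>0$, choose:
\[
\ell_i=2^{I-i}\lceil c\ln L\rceil,\qquad b=2^Ic,
\]
and use $\ell=\ell_i$ on interval $i$. This fixes the required $J$, and ensures that $\zeta\le Ce^{-\ell_i}$.

Suppose that $\Delta\le CL^{2d}e^{-\ell_i}$ at the beginning of interval $i$. The growth factor on this interval is $e^{\ell_i/2}$, so (\ref{gron}) gives $\Delta\le CL^{2d}e^{-\ell_{i+1}}$ throughout it. After a finite induction, and by (\ref{Q}), we have at all times:
\begin{equation}
\Delta+\max_x\|Q_x\|_2\le CL^{2d-c},\qquad\zeta\le CL^{-c}.\label{small}
\end{equation}

\subsubsection{Removal of the cutoff}

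The operator $W_x-W_x^\ell$ is bounded in modulus by $C\nt^2Q_x$, and:
\[
\|\nt^2Q_x\|_2\le\langle\nt^8\rangle^{1/4}\|Q_x\|_2^{1/2}\le CL^{3d-c/2}.
\]
Duhamel's formula, in which the exact propagator appears only as a unitary factor on the left, then gives:
\[
\|e^{-itH}-\mathcal V(t)\|_2\le CL^{4d-c/2}.
\]
A product of $p$ normalized fields has $2$-norm at most $CL^{pd/2}$ in either dynamics. Its two averages therefore differ by at most $CL^{pd/2+4d-c/2}$.

It remains to replace the cutoff fields by $A$, one at a time. Each replacement produces a term bounded by:
\begin{align*}
|\langle a_1\cdots a_{i-1}w_iA_{i+1}\cdots A_p\rangle|
&\le\|(a_1\cdots a_{i-1})^\dagger\|_2\,\|w_iA_{i+1}\cdots A_p\|_2\\
&\le CL^{pd/2}(\ln L)^{p/2}L^{2d-c},
\end{align*}
where we used (\ref{right}) and (\ref{small}). Taking $c$ large enough proves (\ref{prop}). \hfill$\square$

\subsection{Gradient expansion}\label{wigner}

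We now prove part (ii). Along the classical trajectories of $\omega+V$, equation (\ref{kin}) reads $d\hat\rho/dT=-i[B+U[\hat n],\hat\rho]$. Picard iteration in the supremum norm gives a unique local solution. The eigenvalues of $\hat\rho$ are constant along trajectories, so the solution is global. Its derivatives of any given order obey linear equations, with coefficients and sources controlled by lower derivatives. By induction and Gronwall's inequality, they are bounded for $T\le T_*$.

A smooth periodic symbol is a rapidly convergent sum of terms $e^{i\xi\cdot X}e^{ik\cdot j}$. Such a term is quantized into the unitary operator $\psi(x)\mapsto e^{i\eps\xi\cdot x}\psi(x+j)$. Multiplying these operators and expanding the phase $e^{i\eps\xi'\cdot j}$ gives, in operator norm:
\begin{equation}
\Op(\sigma)\Op(\sigma')=\Op\big(\sigma\sigma'-i\eps\nabla_k\sigma\cdot\nabla_X\sigma'\big)+O(\eps^2).\label{moyal}
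\end{equation}
Similarly, $\Op(\sigma)^\dagger=\Op(\sigma^\dagger)+O(\eps)$, and $\Op(\hat\rho)(x,x)=\hat n(\eps x)+O(\eps)$.

From (\ref{kin}) and (\ref{moyal}), the difference $\Gamma=\gamma(t)-\Op(\hat\rho(\eps t))$ satisfies:
\[
i\partial_t\Gamma=[h(t),\Gamma]+\eps\big[U(t)-U[\hat n],\Op(\hat\rho)\big]+O(\eps^2).
\]
The first commutator preserves the operator norm, and $\|U(t)-U[\hat n]\|\le C(\|\Gamma\|+\eps)$. Hence $\|\Gamma\|\le C\eps$ by Gronwall's inequality. Together with (\ref{thm1}) for $p=2$, this proves (\ref{thm2}). \hfill$\square$

Finally, if $2\eta\le\hat\rho_0\le1/(2\eta)$, we may take for $\gamma_0$ the Hermitian part of $\Op(\hat\rho_0)$. Applying (\ref{moyal}) to the smooth square roots of $\hat\rho_0-3\eta/2$ and $3/(4\eta)-\hat\rho_0$ shows that (\ref{D}) holds for large $L$.

\section{Conclusion}

For a weakly interacting, non-condensed Bose gas, the exchange mean field follows from the Schr\"odinger equation. Correlations created by the interaction remain small during any fixed number of spin rotations, even far from local equilibrium. The drift and precession terms common to the three methods of Ref.~\cite{FGL} are therefore exact in this limit.

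The proof uses the lattice cutoff and the lower bound on the mode occupations, and we do not know how to remove either. The exponent $1/14$ is presumably not optimal. The collisional time scale is also out of reach, so that the damping in the JILA experiment \cite{JILA} is not covered. On the other hand, (\ref{prop}) shows that the finite system (\ref{A}) contains all corrections in powers of $\eps$. It could serve as a starting point for deriving the collision integral and the mean field force.

\section*{Appendix I: dispersion of a single particle}

We prove that, with $\tau=\eps^{-3/7}$:
\begin{equation}
|u(s+\theta,s)(z,z')|\le C|\theta|^{-1/3}\qquad\text{for }0<|\theta|\le\tau.\label{disp}
\end{equation}
By unitarity, it is enough to consider $1\le\theta\le\tau$.

The kernel of $e^{-i\theta\omega}$ is a product of $d$ one-dimensional kernels, each of modulus at most $1$. Each has the form:
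\[
\sum_{j\in\mathbb Z}\mathcal K(x+jL),\qquad\mathcal K(x)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{ikx-i\theta\omega_0(k)}.
\]
Van der Corput's lemma \cite{Stein} states that, if the $r$-th derivative of a real phase $\varphi$ is at least $\lambda$ in modulus on an interval, with $r\ge2$, then $|\int e^{i\varphi}|\le C_r\lambda^{-1/r}$ on that interval. By (\ref{nondeg}), the zone splits into finitely many intervals on which this applies with $r=2$ or $3$. Thus $|\mathcal K(x)|\le C\theta^{-1/3}$.

For $|x|\ge2\theta\max|\omega_0'|$, two integrations by parts give $|\mathcal K(x)|\le C/x^2$. Since $\theta\le L$, only a bounded number of terms lie outside this region, and the sum over $j$ is $O(\theta^{-1/3})$.

Now let $e_{z'}$ be the basis vector at $z'=(x',\alpha')$. We have:
\[
|V(\eps x)-V(\eps x')|\le C\sum_i|e^{2\pi i\eps(x_i-x_i')}-1|.
\]
Each exponential shifts the momentum by $2\pi\eps$, and $\omega$ is Lipschitz. Consequently:
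\[
\big\|\big(V(\eps x)-V(\eps x')\big)e^{-i\theta'\omega}e_{z'}\big\|\le C\eps\theta'.
\]
As $B$ and $U$ are bounded, Duhamel's formula gives:
\[
\big\|u(s+\theta,s)e_{z'}-e^{-i\theta(\omega+V(\eps x'))}e_{z'}\big\|\le C\eps\theta^2.
\]
Since $\eps\theta^2\le\theta^{-1/3}$ for $\theta\le\tau$, this proves (\ref{disp}).

\section*{Appendix II: bounds on the kernels}

We prove Lemma 1. We may fix the internal indices $\alpha,\beta$ and the degree of each factor. Taking an adjoint conjugates the kernel and permutes the labels $y$, which preserves all our matrix norms. It is enough to bound an unsymmetrized kernel for every odd set of column variables, since symmetrization is an average over permutations.

\paragraph{(1) Products}

Absorb each contraction matrix into one of the two factors that it joins; this costs a constant. The column variables are shared among the three factors. Their number is odd, so one factor, say $F$, carries an odd number of them.

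Apply the product kernel to a unit vector, beginning with the sum over the column variables of $F$. The result is a tensor depending on $x$, on the other variables of $F$, and on the remaining column variables. Its $\ell^2$ norm is at most $C\|F\|_*$.

For each $x$, we then contract this tensor with the kernels of $F'$ and $F''$ at that site. By (\ref{test}), their $\ell^2$ norms are at most $\|F'\|_*$ and $\|F''\|_*$. The $\ell^2$ norm of a contraction of two tensors is at most the product of their norms. Summing the squares over $x$ proves (a).

\paragraph{(2) Time integration}

On a time interval of length at most $\tau$, the kernel to be estimated is:
\[
\Xi=\int ds\sum_xv_0(s,x)\otimes v_1(s,x)\otimes v_2(s,x)\otimes F(s,x).
\]
Here $v_0(s,x)=u(t,s)e_{x\alpha}$, while $v_1$ and $v_2$ are the kernels of the two Gaussian factors. For fixed $i$ and $s$, the vectors $v_i(s,x)$ are orthonormal. Their overlaps at different times:
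\[
m_i(x,x')=|\langle v_i(s,x),v_i(s',x')\rangle|
\]
are moduli of matrix elements of $u(s,s')$. Hence the rows and columns of $m_i$ have $\ell^2$ norm at most $1$, and by (\ref{disp}):
\[
m_i(x,x')\le\Theta\equiv C|s-s'|^{-1/3}.
\]

Normalize $\sup_s\|F(s)\|_*=1$. A choice of column variables splits the variables of $F$ into an odd group $O$ and an even, possibly empty, group $O'$. Regarding $F(s,x)$ as a matrix from $O$ to $O'$, we have:
\begin{equation}
\sum_x\|F(s,x)\psi\|^2\le\|\psi\|^2.\label{col}
\end{equation}
The number of column variables is odd, and $v_0$ belongs to the rows. The side of $\Xi$ containing $O$ therefore contains either none or two of the three vectors $v_i$.

\subparagraph{(2-a) No vector on the side of $O$}

Apply $\Xi$ to a unit vector $\psi$ on this side, and put $\varphi(s,x)=F(s,x)\psi$. The squared norm of the result is at most:
\[
\iint ds\,ds'\sum_{x,x'}(m_0m_1m_2)(x,x')\,\|\varphi(s,x)\|\,\|\varphi(s',x')\|.
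\]
The entrywise product $m_0m_1m_2$ has row and column sums at most $\Theta$. By Schur's test and (\ref{col}), the sum over $x,x'$ is at most $\Theta$.

\subparagraph{(2-b) Two vectors on the side of $O$}

Call them $v_i$ and $v_j$. Apply $\Xi$, or its transpose, to a unit vector on the opposite side. Contracting it with the third vector gives vectors $\psi(s,x)$ in the variables $O'$, with $\sum_x\|\psi(s,x)\|^2\le1$ by Bessel's inequality. Put $\varphi(s,x)=F(s,x)^{\rm T}\psi(s,x)$, so that also $\sum_x\|\varphi(s,x)\|^2\le1$. The squared norm of the result is at most:
\[
\iint ds\,ds'\sum_{x,x'}(m_im_j)(x,x')\,\big\|F(s',x')\overline{\varphi(s,x)}\big\|\,\|\psi(s',x')\|.
\]
By the Cauchy-Schwarz inequality, the sum over $x,x'$ is at most:
\[
\Big(\sum_{x,x'}\big\|F(s',x')\overline{\varphi(s,x)}\big\|^2\Big)^{1/2}
\Big(\sum_{x,x'}(m_im_j)^2(x,x')\,\|\psi(s',x')\|^2\Big)^{1/2}\le\Theta.
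\]
Here we used (\ref{col}) in the first factor, and $\sum_x(m_im_j)^2(x,x')\le\Theta^2$ in the second.

\medskip In both cases, $\|\Xi\|_*^2\le\iint ds\,ds'\,\Theta\le C\tau^{5/3}$. The interval $[0,t]$ is covered by at most $T_*/(\eps\tau)+1$ intervals of length $\tau$. Multiplying by $\eps$ and adding their contributions gives $C\tau^{-1/6}=C\eps^{1/14}$, which proves (b). \hfill$\square$

\end{document}
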